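\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\hc}{\hat h_{can}}

\title{\bf Supercanonical metrics in projective families\\
via H\"ormander's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Tsuji's theorem that the supercanonical
metric is an analytic Zariski decomposition with minimal singularities and has
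semipositive curvature on the total space of a projective family. The only
$L^2$ theorem quoted is H\"ormander's estimate. A monotonicity property of
minimal extensions with Gaussian weights replaces the positivity theory of
relative Bergman kernels. The relative metric restricts to the supercanonical
metric on every regular fiber, and the invariance of plurigenera follows. An
example shows that the version stated by Tsuji for families of KLT pairs is
false.\\
MSC: 14J15, 32J25, 32U05
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{T}, Tsuji attached to every smooth projective variety $X$ with
pseudoeffective canonical bundle a singular hermitian metric $\hc$ on $K_X$.
His main result has two parts: this metric is an analytic Zariski
decomposition, and it varies plurisubharmonically in projective families. The
aim of this article is to prove both parts directly from H\"ormander's
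$L^2$-estimate.

\begin{definition}
Let $h$ be a singular hermitian metric with semipositive curvature on a line
bundle $L$ over a compact complex manifold. It is an \emph{analytic Zariski
decomposition} (AZD) if every section of $mL$ is $L^2$ with respect to $h^m$,
for all $m\geq0$. It has \emph{minimal singularities} if every semipositively
curved metric $h'$ on $L$ satisfies $h\leq Ch'$ for some constant $C$.
\end{definition}

The second property implies the first: take $h'=|\sigma|^{-2/m}$ for a nonzero
section $\sigma$ of $mL$.

\subsection{The supercanonical AZD}

Let $A$ be an ample line bundle on $X$ with a smooth metric $e^{-\alpha}$. A
section $u$ of $mK_X+A$ defines a volume form
$|u|_\alpha^{2/m}:=(|u|^2e^{-\alpha})^{1/m}$. Put
\[
\hat K_m^A:=\sup\Big\{|u|_\alpha^{2/m}\ ;\ u\in H^0(X,mK_X+A),\
\int_X|u|_\alpha^{2/m}\leq1\Big\}.
\]
Tsuji defines $\hat h_{can,A}$ as the lower semicontinuous envelope of
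$(\limsup_m\hat K^A_m)^{-1}$, and $\hc$ as the lower semicontinuous envelope of
$\inf_A\hat h_{can,A}$. A change of $\alpha$ alters $\hat K_m^A$ by a factor
tending uniformly to $1$, so $\alpha$ may be chosen freely.

We shall work with the following envelope \cite{T2,BD}:
\begin{equation}
\varphi_X:=\sup_{\varphi\in\cP(X)}\varphi,\qquad
\cP(X):=\Big\{\text{psh weights $\varphi$ on $K_X$}\ ;\
\int_Xe^{\varphi}\leq1\Big\}.
\end{equation}

\begin{theorem}[cf.\ {\cite[Theorem 1.7]{T}}]\label{main}
For a smooth projective variety $X$ with $K_X$ pseudoeffective, the following
hold.
\begin{enumerate}
\item[(1)] $\hc=e^{-\varphi_X}$, and this is an AZD of $K_X$ with minimal
singularities.
\item[(2)] If $A$ is a sufficiently high multiple of an ample line bundle, then
$\hat K^A_m\to e^{\varphi_X}$ at every point. In particular
$\hat h_{can,A}=\hc$.
\item[(3)] $\hat h_{can,A}$ is an AZD whenever $H^0(X,mK_X+A)\neq0$ for all
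$m\geq0$.
\end{enumerate}
\end{theorem}

The hypothesis in (3) follows from the global generation condition imposed on
$A$ in \cite{T}.

\subsection{Variation in projective families}

\begin{theorem}[cf.\ {\cite[Theorem 1.12]{T}}]\label{family}
Consider a surjective projective morphism $f:X\to S$ of complex manifolds with
connected fibers, and let $S^\circ$ be its set of regular values. Assume that
$K_{X_s}$ is pseudoeffective for $s\in S^\circ$. Then $K_{X/S}$ carries a
singular hermitian metric $\hc$ such that
\begin{enumerate}
\item[(1)] $\hc$ has semipositive curvature on all of $X$;
\item[(2)] for every $s\in S^\circ$, the restriction $\hc|X_s$ equals the
supercanonical metric of $X_s$, and so is an AZD with minimal singularities.
\end{enumerate}
It is the only semipositively curved metric which agrees almost everywhere with
the supercanonical metrics of the fibers.
\end{theorem}

This is slightly stronger than the statement in \cite{T}, which gives an
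inequality on every regular fiber and equality almost everywhere.

\begin{corollary}[Siu \cite{S1,S2}]\label{pg}
The plurigenera $h^0(X_s,mK_{X_s})$ are locally constant in a smooth projective
family.
\end{corollary}

\subsection{Logarithmic plurigenera}

The paper \cite{T} also states both theorems for KLT pairs, and deduces the
invariance of logarithmic plurigenera. The statement for a single pair is
correct, and our proof covers it (Section \ref{onepair}). We do not prove the
statements for families of pairs \cite[Theorems 1.15, 1.19 and 4.3]{T}, because
they are false as stated. Example \ref{ex} is a counterexample, built from a
degeneration used by de Fernex and Hacon \cite[Section 4]{dFH}.

\subsection{The method and earlier work}

Tsuji's proof quotes the Ohsawa--Takegoshi theorem \cite{OT}, Nadel's vanishing
theorem, and the theorem of Berndtsson and P\u aun \cite{BP} that the fiberwise
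$L^{2/m}$ metrics have semipositive curvature. The last of these rests either
on Berndtsson's curvature theorem \cite{Be} or, in the later proofs
\cite{PT,HPS}, on the extension theorem with optimal constant \cite{Bl,GZ}. The
recent account in \cite[Section 2.1]{LPWZ} follows the same route. To reach the
full statement, \cite{T} also uses flattening, slicing by curves, and a second
run of the argument with a twist, which removes a set of exceptional fibers.

None of these results is quoted here. We use instead one observation
(Proposition \ref{gauss}). If $U$ minimizes the $L^{2/m}$ integral with weight
$e^{-\lambda|t|^2}$ among the extensions of a section from $\{t=0\}$, then
$\bar tU$ is the minimal solution of a $\db$-equation. H\"ormander's estimate
for this solution is a first order differential inequality, in $\lambda$, for
the minimum. The case $\lambda=1$ gives the Ohsawa--Takegoshi theorem and the
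bound near singular fibers, and large $\lambda$ gives plurisubharmonicity. We
apply this to the envelope $\varphi_X$ itself. As a result no direct images,
multiplier ideals or exceptional fibers occur, and the dimension of the base
plays no role.

Several ingredients are borrowed.
\begin{itemize}
\item Proving an extension theorem by monotonicity along a family of weights is
the idea of Berndtsson and Lempert \cite{BL}, who obtain the monotonicity from
\cite{Be}. The recent note \cite{WL} derives the sharp $L^2$ extension theorem
from H\"ormander's estimate by lowering a weight, and it too uses the product
of an extension with $\bar t$. It is the closest work to Section \ref{sec2},
and we claim no priority for the case $m=1$.
\item The reduction of $L^{2/m}$ to $L^2$ by H\"older's inequality, and the use
of local extension near singular fibers, come from \cite{BP,BP2}. For the
version with minimizers see \cite{HPS,X}.
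\item Deducing plurisubharmonicity from an extension estimate goes back to Guan
and Zhou \cite{GZ}.
\item Section \ref{sec3} combines Demailly's approximation argument \cite{D1}
with Tsuji's use of H\"older's inequality. It is close to \cite[Section 5]{BD},
where the envelope is compared with its algebraic counterpart.
\item The induction in Lemma \ref{ext} is Siu's \cite{S1}, in the form used in
\cite{T}; see also \cite{P}.
\end{itemize}
Each of these steps is proved below in the form needed.

Section \ref{sec2} contains the extension estimate. Theorem \ref{main} is
proved in Section \ref{sec3}, and Theorem \ref{family} and Corollary \ref{pg}
in Section \ref{sec4}. Section \ref{sec5}, on KLT pairs, is not needed for
these proofs.

\medskip
\noindent{\bf Conventions and notation}
\begin{itemize}
\item Manifolds are connected, and $\Delta$ is the unit disk.
\item A metric is written $e^{-\psi}$, and $\psi$ is its \emph{weight}. In a
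local frame a weight is a function. Plurisubharmonic (psh) functions and
weights may be identically $-\infty$. Thus $\varphi_X\equiv-\infty$ exactly
when $K_X$ is not pseudoeffective.
\item We identify $|dz_1\wedge\dots\wedge dz_n|^2$ with Lebesgue measure. Then
$e^\varphi$ is a measure for every weight $\varphi$ on a canonical bundle.
\item If $t:Y\to\C^k$ is a submersion along $Z=t^{-1}(0)$, we identify $K_Y|Z$
with $K_Z$ by dividing by $dt_1\wedge\dots\wedge dt_k$. Restriction and
extension of sections are understood in this sense.
\item We use freely Cartan's Theorems A and B, the semicontinuity of $h^0$, and
the removability of proper analytic subsets for locally $L^2$ holomorphic
functions and for psh functions locally bounded above.
\end{itemize}

\section{Extension with Gaussian weights}\label{sec2}

A manifold is \emph{weakly pseudoconvex} if it has a smooth psh exhaustion
function. Compact manifolds and Stein manifolds are examples. We normalize
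norms so that $|d\bar z_j|_\omega=1$ for
$\omega=\sqrt{-1}\sum dz_j\wedge d\bar z_j$.

\begin{theorem}[H\"ormander's estimate; \cite{H1},
{\cite[Corollary 5.3]{D2}}]\label{hor}
Let $(\Omega,\omega)$ be a weakly pseudoconvex K\"ahler manifold, and let
$\Psi$ be a locally integrable weight on a line bundle $L$ with
$\ddb\Psi\geq\omega$. Let $g$ be a $\db$-closed $(0,1)$-form with values in
$K_\Omega+L$ and $\int_\Omega|g|^2_\omega e^{-\Psi}<\infty$. Then $\db v=g$ has
a solution with
\[
\int_\Omega|v|^2e^{-\Psi}\leq\int_\Omega|g|_\omega^2e^{-\Psi}.
\]
\end{theorem}

\subsection{Monotonicity of minimal extensions}

\begin{proposition}\label{gauss}
Let $Y$ be a complex manifold, $\Omega\Subset Y$ a weakly pseudoconvex domain,
and $t:Y\to\C^k$ a holomorphic map which is a submersion along $Z=t^{-1}(0)$.
Let $L$ be a line bundle on $Y$ with a smooth strictly psh weight $\psi$, and
let $m\geq1$. Suppose that $u\in H^0(Z,mK_Z+L)$ has some extension
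$U_0\in H^0(Y,mK_Y+L)$. Then for every $\lambda>0$ there is an extension
$U\in H^0(\Omega,mK_Y+L)$ of $u|Z\cap\Omega$ with
\begin{equation}\label{g}
\Big(\frac\lambda\pi\Big)^k\int_\Omega e^{-\lambda|t|^2}|U|_\psi^{2/m}
\leq\int_Z|u|_\psi^{2/m}.
\end{equation}
\end{proposition}

\begin{proof}
Let $M(\lambda)$ be the infimum of
$\int_\Omega e^{-\lambda|t|^2}|U|_\psi^{2/m}$ over all extensions $U$ to
$\Omega$. It is finite because of $U_0$. It is attained, by the submean
inequality, Montel's theorem and Fatou's lemma. Fix $\lambda$ and a minimizer
$U$. We may assume $U\not\equiv0$, since otherwise the zero section proves the
proposition. Put
\[
d\mu:=e^{-\lambda|t|^2}|U|_\psi^{2/m},\qquad
\Psi:=\Big(1-\frac1m\Big)\log|U|^2+\frac\psi m+\lambda|t|^2 .
\]
Then $\Psi$ is a weight on $(m-1)K_Y+L$. The associated $L^2$ norm on sections
of $mK_Y+L$ is
\[
\|V\|^2=\int_\Omega|V|^2e^{-\Psi}=\int_\Omega|V/U|^2d\mu .
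\]
For any extension $V$, H\"older's inequality gives
\[
M(\lambda)\leq\int_\Omega|V/U|^{2/m}d\mu\leq\|V\|^{2/m}M(\lambda)^{1-1/m},
\]
so $\|V\|^2\geq M(\lambda)=\|U\|^2$. Take $V=U+ct_jW$, where $c\in\C$ and $W$
is holomorphic of finite norm. We find that $U\perp t_jW$, that is,
$\bar t_jU\perp W$. Therefore $\bar t_jU$ is the solution of least norm of
$\db v=d\bar t_j\otimes U$.

The K\"ahler form $\omega:=\ddb(\psi/m+\lambda|t|^2)$ satisfies
$\ddb\Psi\geq\omega$ and $|d\bar t_j|_\omega^2\leq1/\lambda$. By Theorem
\ref{hor}, $\|\bar t_jU\|^2\leq\|U\|^2/\lambda$. Summing over $j$ gives
\begin{equation}\label{moment}
\int_\Omega|t|^2d\mu\leq\frac k\lambda M(\lambda).
\end{equation}

Since $t$ is bounded on $\Omega$, the function $\log M$ is Lipschitz. The
smooth function $\nu\mapsto\int_\Omega e^{-\nu|t|^2}|U|_\psi^{2/m}$ lies above
$M$ and touches it at $\lambda$. Hence, if $M$ is differentiable at $\lambda$,
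\[
M'(\lambda)=-\int_\Omega|t|^2d\mu\geq-\frac k\lambda M(\lambda).
\]
Thus $\lambda^kM(\lambda)$ is nondecreasing. Choose a continuous function
$0\leq\chi\leq1$ with compact support in $Y$ and equal to $1$ on $\Omega$. The
Gaussians form an approximate identity on $\C^k$, so
\[
\Big(\frac\lambda\pi\Big)^kM(\lambda)
\leq\lim_{\nu\to\infty}\Big(\frac\nu\pi\Big)^k
\int_Y\chi\,e^{-\nu|t|^2}|U_0|_\psi^{2/m}
=\int_Z\chi\,|u|_\psi^{2/m}.\qedhere
\]
\end{proof}

\subsection{Singular weights}

The usual regularization turns the case $m=\lambda=1$ into the two cases of the
Ohsawa--Takegoshi theorem that we need. By a \emph{family over the disk} we
mean a closed submanifold $Y\subset\PP^N\times\Delta$ whose projection
$t:Y\to\Delta$ is a submersion with connected fibers.

\begin{corollary}\label{ot}
Let $t:Y\to\C^k$ be either the inclusion of the unit ball or a family over the
disk, and let $Z=t^{-1}(0)$. Let $\psi\not\equiv-\infty$ be a psh weight on a
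line bundle $L$ on $Y$. Every $u\in H^0(Z,K_Z+L)$ with
$I:=\int_Z|u|^2e^{-\psi}<\infty$ has an extension $U\in H^0(Y,K_Y+L)$ with
$\int_Y|U|^2e^{-\psi}\leq e\pi^kI$.
\end{corollary}

\begin{proof}
In the second case, remove from $Y$ a hyperplane section and then the zero set
of a section of $L$, neither containing $Z$. Sections of finite norm extend
back across these sets, because $\psi$ is locally bounded above. So in both
cases we may assume that $Y$ is Stein and $L$ is trivial.

Now $u$ has some holomorphic extension to $Y$. Moreover $\psi$, like every psh
function on a Stein manifold, is a decreasing limit of smooth strictly psh
functions $\psi_j$ \cite[Theorem 5.5]{FN}. Exhaust $Y$ by increasing Stein
domains $\Omega_j\Subset Y$. Proposition \ref{gauss} gives extensions $U_j$ on
$\Omega_j$ with
\[
\int_{\Omega_i}|U_j|^2e^{-\psi_i}\leq\int_{\Omega_j}|U_j|^2e^{-\psi_j}
\leq e\pi^kI\qquad(i\leq j).
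\]
Let $U$ be a locally uniform limit of a subsequence of $(U_j)$, and let
$i\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

In this section $X$ is a smooth projective variety of dimension $n$.

\subsection{Upper estimate}\label{upper}

We recall the standard compactness property of psh functions. It combines the
submean inequality with \cite[Theorems 3.2.12 and 3.2.13]{H2}.

\begin{lemma}\label{cpt}
Let $v_j$ be psh functions on a domain in $\C^n$ such that the integrals of
$e^{v_j}$ over each compact set are bounded. Then the $v_j$ are locally
uniformly bounded above. A subsequence converges almost everywhere to a psh
function $v$, and along this subsequence
\begin{equation}\label{hartogs}
v(x)=\limsup_{j\to\infty,\ y\to x}v_j(y)\qquad\text{for every }x.
\end{equation}
\end{lemma}

Formula (\ref{hartogs}) does not depend on coordinates, so the lemma applies to
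weights on a manifold. It is unaffected by adding terms which tend to $0$
locally uniformly. In particular it applies to weights
$\log|u_m|_\alpha^{2/m}$ with $m\to\infty$, and their limit is a psh weight on
the canonical bundle. Upper bounds for integrals pass to the limit by Fatou's
lemma.

Given $x_j\to x$, apply the lemma to weights $\varphi_j\in\cP(X)$ with
$\varphi_j(x_j)\geq\varphi_X(x_j)-1/j$. Every limit lies in $\cP(X)$, so
$\limsup\varphi_X(x_j)\leq\varphi_X(x)<\infty$. Thus $\varphi_X$ is an upper
semicontinuous supremum of psh weights, and hence is psh. In the same way,
applying the lemma to sections which attain $\hat K^A_m(x)$, we get
\begin{equation}\label{up}
\limsup_{m\to\infty}\hat K_m^A\leq e^{\varphi_X}\qquad\text{for every }A.
\end{equation}

\subsection{Lower estimate}

Let $A_0$ be a line bundle with a smooth strictly psh weight $\alpha_0$, and
put $(A,\alpha)=(\ell A_0,\ell\alpha_0)$.

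\begin{lemma}\label{peak}
For every sufficiently large $\ell$ there is a smooth positive volume form $dV$
with the following property. Given $\varphi\in\cP(X)$ with
$\varphi\not\equiv-\infty$, a point $x\in X$ and $m\geq1$, there is
$u_m\in H^0(X,mK_X+A)$ with
\begin{equation}\label{p1}
\int_X|u_m|^2e^{-(m-1)\varphi-\alpha}\leq1,\qquad
|u_m|^2\geq e^{(m-1)\varphi+\alpha}\,dV\ \text{ at }x.
\end{equation}
These sections satisfy
\begin{equation}\label{p2}
\int_X|u_m|_\alpha^{2/m}\leq1,\qquad
\liminf_{m\to\infty}|u_m|_\alpha^{2/m}(x)\geq e^{\varphi(x)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi=(m-1)\varphi+\alpha$. If $\psi(x)=-\infty$, take $u_m=0$. Otherwise
choose a coordinate ball $B=\{|z|<1\}$ centered at $x$. We take these balls
inside fixed compact subsets of finitely many charts, with translated
coordinates. The constants $C_i$ below are then independent of $x$, $m$ and
$\varphi$.

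Fix a cut-off function $0\leq\theta\leq1$, compactly supported in the unit ball
and equal to $1$ near $0$. The function $\rho:=n\theta(z)\log|z|^2\leq0$
satisfies $\ddb\rho\geq-C_1\omega$, where $\omega=\ddb\alpha_0$. Take
$\ell\geq C_1+1$, so that $\ddb(\psi+\rho)\geq\omega$.

Corollary \ref{ot} gives a section $W$ of $mK_X+A$ on $B$ with
$|W|^2=e^\psi|dz|^2$ at $x$ and $\int_B|W|^2e^{-\psi}\leq e\pi^n$. As $\rho$ is
bounded on the support of $\db\theta$, Theorem \ref{hor} solves
$\db v=\db(\theta W)$ on $X$ with $\int_X|v|^2e^{-\psi-\rho}\leq C_2$. Near $x$
the section $v$ is holomorphic and $e^{-\rho}$ is not integrable, so $v(x)=0$.
Hence $\theta W-v$ is holomorphic, equals $W$ at $x$, and satisfies
$\int_X|\theta W-v|^2e^{-\psi}\leq C_3$. Dividing it by $\sqrt{C_3}$ gives
(\ref{p1}), for any $dV$ with $dV\leq|dz|^2/C_3$ on all the balls.

The second half of (\ref{p2}) follows by taking $m$-th roots. The first half is
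H\"older's inequality:
\[
\int_X|u_m|_\alpha^{2/m}
\leq\Big(\int_X|u_m|^2e^{-\psi}\Big)^{1/m}
\Big(\int_Xe^\varphi\Big)^{1-1/m}\leq1.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

For $A$ as in Lemma \ref{peak}, (\ref{p2}) gives
$\liminf\hat K_m^A\geq e^\varphi$ for all $\varphi\in\cP(X)$. Together with
(\ref{up}) this proves (2), and also $\hc=e^{-\varphi_X}$. Every psh weight
$\varphi\not\equiv-\infty$ on $K_X$ can be normalized to lie in $\cP(X)$, so
\begin{equation}\label{min}
e^\varphi\leq e^{\varphi_X}\int_Xe^\varphi .
\end{equation}
Thus $\hc$ has minimal singularities, which proves (1).

Under the hypothesis of (3), the forms $\hat K^A_m$ are uniformly bounded and
have mass at least $1$. By Fatou's lemma their upper limit has mass at least
$1$. The weight of $\hat h_{can,A}$ is therefore not identically $-\infty$, and
it is psh because it is locally a regularized upper limit of psh functions. Let
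$\sigma\in H^0(X,qK_X)$ with $\int_X|\sigma|^{2/q}=1$, and choose
$0\neq a\in H^0(X,A)$ with $|a|^2e^{-\alpha}\leq1$. The sections $a\sigma^j$
show that $\limsup\hat K_m^A\geq|\sigma|^{2/q}$ wherever $a\neq0$. Hence
$|\sigma|^2\hat h_{can,A}^q\leq1$ almost everywhere, which proves (3). \qed

\section{Variation of the supercanonical AZD}\label{sec4}

Let $f:X\to S$ be as in Theorem \ref{family} and put
$X^\circ=f^{-1}(S^\circ)$. Define a weight $\varphi_{X/S}$ on $K_{X/S}|X^\circ$
by
\[
\varphi_{X/S}|X_s:=\varphi_{X_s}\qquad(s\in S^\circ).
\]
No regularization is taken. Sections \ref{s41} and \ref{s42} do not use the
pseudoeffectivity of $K_{X_s}$.

\subsection{Extension of volume forms}\label{s41}

\begin{lemma}\label{ext}
Let $t:Y\to\Delta$ be a family over the disk and put
$\Omega=\{|t|<1/2\}\subset Y$. For every $\varphi\in\cP(Y_0)$, $x\in Y_0$ and
$\lambda>0$ there is a psh weight $\Phi$ on $K_Y|\Omega$ with
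\[
\Phi(x)\geq\varphi(x),\qquad
\frac\lambda\pi\int_\Omega e^{-\lambda|t|^2}e^\Phi\leq1 .
\]
\end{lemma}

\begin{proof}
We may assume $\varphi\not\equiv-\infty$. Let $A_0=\mathcal O_{\PP^N}(1)|Y$,
and let $\alpha_0$ be the Fubini--Study weight plus $|t|^2$. Choose a multiple
$(A,\alpha)$ for which Lemma \ref{peak} holds on $Y_0$. Consider the finite
dimensional Hilbert spaces
\[
H_m:=\Big\{u\in H^0(Y_0,mK_{Y_0}+A)\ ;\
\int_{Y_0}|u|^2e^{-(m-1)\varphi-\alpha}<\infty\Big\}.
\]
We claim that every element of $H_m$ extends to $Y$. For $m=1$ this is
Corollary \ref{ot}. Suppose that an orthonormal basis of $H_m$ has extensions
$V_1,\dots,V_r$. Apply (\ref{p1}) at each point of $Y_0$. Since $e^\varphi/dV$
is bounded, we obtain
\[
\sum_j|V_j|^2\geq e^{(m-1)\varphi+\alpha}\,dV\geq c\,e^{m\varphi+\alpha}
\quad\text{on }Y_0
\]
with $c>0$. So Corollary \ref{ot}, with the weight $\log\sum|V_j|^2$ on
$mK_Y+A$, extends every element of $H_{m+1}$. This proves the claim.

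In particular Proposition \ref{gauss} applies to the sections $u_m$ given by
Lemma \ref{peak} at $x$. It yields extensions $U_m$ to $\Omega$ with
\[
\frac\lambda\pi\int_\Omega e^{-\lambda|t|^2}|U_m|_\alpha^{2/m}\leq1 .
\]
Let $\Phi$ be a limit of the weights $\log|U_m|_\alpha^{2/m}$ as in Lemma
\ref{cpt}. Fatou's lemma gives the integral bound, and $\Phi(x)\geq\varphi(x)$
follows from (\ref{hartogs}) and (\ref{p2}).
\end{proof}

\subsection{Semipositivity over the regular values}\label{s42}

\begin{proposition}\label{psh}
The weight $\varphi_{X/S}$ is psh on $X^\circ$.
\end{proposition}

\begin{proof}
Upper semicontinuity is proved as in Section \ref{upper}. Let $x_j\in X_{s_j}$
tend to $x\in X_s$, and choose $\varphi_j\in\cP(X_{s_j})$ with
$\varphi_j(x_j)\geq\varphi_{X/S}(x_j)-1/j$. Cover $X_s$ by finitely many charts
in which $f$ is a projection, and apply Lemma \ref{cpt} in the fiber
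coordinates. By (\ref{hartogs}) the limits glue to a psh weight on $K_{X_s}$.
It lies in $\cP(X_s)$, by Fatou's lemma and a partition of unity. This applies
to any subsequence, so (\ref{hartogs}) gives
$\limsup\varphi_{X/S}(x_j)\leq\varphi_{X/S}(x)$.

Now suppose that $v:=\varphi_{X/S}\circ\gamma$ is not subharmonic for some
holomorphic disk $\gamma$ in $X^\circ$, where $v$ is read in a frame of
$\gamma^*K_{X/S}$. Then there are a closed disk and a harmonic polynomial $h$
such that $v-h$ is nonpositive on the boundary and positive somewhere inside.
For small $c>0$ the function $v-h+c|t|^2$ attains its maximum at an interior
point $t_0$. The difference $|t|^2-|t-t_0|^2$ is harmonic, and harmonic
functions can be absorbed into the frame. After translating, rescaling and
renaming $c$, we may therefore assume that
\begin{equation}\label{touch}
v(0)=0,\qquad v(t)\leq-c|t|^2\quad(t\in\Delta).
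\end{equation}
We take the disk so small that the pull-back $Y$ of $X$ by $f\circ\gamma$ is a
family over the disk. Then $\gamma$ is a section of $Y$, and
$K_Y\simeq K_{Y/\Delta}$ is the pull-back of $K_{X/S}$.

Let $\varphi\in\cP(Y_0)$ and $\lambda>c$, and take $\Phi$ from Lemma \ref{ext}
with $x=\gamma(0)$. By (\ref{min}) on $Y_t$ and (\ref{touch}),
\[
\int_{Y_t}e^\Phi\geq e^{c|t|^2}e^{\Phi(\gamma(t))}\qquad(|t|<1/2).
\]
This holds trivially if $\Phi|Y_t\equiv-\infty$. Since $e^{\Phi\circ\gamma}$ is
subharmonic, integration in $t$ gives
\[
1\geq\frac\lambda\pi\int_{|t|<1/2}e^{-(\lambda-c)|t|^2}e^{\Phi(\gamma(t))}
\geq\frac{\lambda}{\lambda-c}\big(1-e^{-(\lambda-c)/4}\big)\,
e^{\varphi(\gamma(0))}.
\]
The supremum of $e^{\varphi(\gamma(0))}$ over $\cP(Y_0)$ is $e^{v(0)}=1$. Hence
$c\leq\lambda e^{-(\lambda-c)/4}$, which is false for large $\lambda$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{family}}

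We show that $\varphi_{X/S}$ is bounded above near any given point of $X$.
Choose a small coordinate ball $Y=\{|z|<3\}$ centered at that point, and
coordinates $s_1,\dots,s_k$ on $S$ in which $f(Y)$ has diameter at most $1$. We
use the frame $dz/ds$ of $K_{X/S}$. Put $\Omega=\{|z|<2\}$. Let $x\in X^\circ$
satisfy $|z(x)|<1$, and put $t=f-f(x)$.

Over a neighborhood of $f(Y)$ take a line bundle $A$ with a smooth strictly psh
weight $\alpha$, such that Theorem \ref{main}(2) holds on the fiber through
$x$. Trivialize $A$ on $Y$. Let $u$ be a section of $mK+A$ on that fiber with
$\int|u|_\alpha^{2/m}\leq1$. Its restriction to $\{t=0\}\subset Y$ extends to
the Stein manifold $Y$. Proposition \ref{gauss} with $\lambda=1$ gives an
extension $U$ with $\int_\Omega|U|_\alpha^{2/m}\leq e\pi^k$. The submean
inequality on the unit ball around $x$ now gives
\[
|u|_\alpha^{2/m}(x)\leq
C\exp\Big(\frac1m\big(\sup_\Omega\alpha-\inf_\Omega\alpha\big)\Big),
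\]
where $C$ depends only on the dimensions. Take the supremum over $u$ and let
$m\to\infty$. We obtain $e^{\varphi_{X/S}(x)}\leq C$.

By Proposition \ref{psh} and this bound, $\varphi_{X/S}$ extends across the
proper analytic subset $X\setminus X^\circ$ as a psh weight. Put
$\hc=e^{-\varphi_{X/S}}$. Then (1) holds, and (2) follows from the definition
of $\varphi_{X/S}$ and Theorem \ref{main}. Uniqueness holds because psh weights
which agree almost everywhere are equal. \qed

\subsection{Proof of Corollary \ref{pg}}

It suffices to treat a family $Y$ over the disk, near $t=0$. Let
$0\neq\sigma\in H^0(Y_0,mK_{Y_0})$. By (\ref{min}),
$|\sigma|^{2/m}\leq Ce^{\varphi_{Y_0}}$, so
\[
\int_{Y_0}|\sigma|^2e^{-(m-1)\varphi_{Y_0}}
\leq C^{m-1}\int_{Y_0}|\sigma|^{2/m}<\infty .
\]
The weight $(m-1)\varphi_{Y/\Delta}$ is psh by Proposition \ref{psh}, so
$\sigma$ extends to $Y$ by Corollary \ref{ot}. Hence $h^0(Y_t,mK_{Y_t})$ is
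lower semicontinuous at $0$. It is also upper semicontinuous. \qed

\section{KLT pairs}\label{sec5}

\subsection{A single pair}\label{onepair}

Let $L$ be a $\mathbb Q$-line bundle on a smooth projective variety $X$, with
$K_X+L$ pseudoeffective. Let $\eta$ be a psh weight on $L$ such that
$e^{-\eta}$ is locally integrable. The weight defined by an effective divisor
$D$ with $(X,D)$ KLT is an example. Define $\hat K^A_m$, $\hc$, $\cP(X)$ and
$\varphi_X$ as before, with $K_X+L$ in place of $K_X$ and the factor
$e^{-\eta}$ in the integrals. Here $m$ runs over the integers for which $mL$ is
a line bundle.

Section \ref{upper} is unchanged, because $e^{-\eta}$ is locally bounded away
from zero. In Lemma \ref{peak} use $\psi=(m-1)\varphi+\eta+\alpha$. This gives
the analogue of (\ref{p2}) wherever $\eta(x)>-\infty$. So for $A$ as in that
lemma, $\hat K_m^A\to e^{\varphi_X}$ almost everywhere. With (\ref{up}) it
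follows that $\hat h_{can,A}=\hc=e^{-\varphi_X}$. Every psh weight $\varphi$ on
$K_X+L$ has $\int_Xe^{\varphi-\eta}<\infty$ and can be normalized, so this
metric has minimal singularities. This recovers
\cite[Theorems 4.2 and 4.6]{T}.

\subsection{A counterexample for families}

According to \cite[Theorem 1.15]{T}, if $X\to S$ is a smooth projective family
and all the pairs $(X_s,D_s)$ are KLT, then $h^0(X_s,m(K_{X_s}+D_s))$ is
locally constant whenever $mD$ is integral. This holds when $D$ is
$\mathbb Q$-linearly equivalent to a line bundle $B$ and one counts sections of
$m(K_{X_s}+B_s)$ \cite{C}, but it fails in general. The family and the divisor
$G$ below are those of \cite[Section 4]{dFH}.

\begin{example}\label{ex}
In $\PP^3\times\PP^1\times\C$, with coordinates $([x:y:z:w],[a:b],t)$, let $X$
be defined by
\[
ax+bz=0,\qquad a(z+tw)+by=0 .
\]
This is a $\PP^1$-bundle over $\PP^1\times\C$, and
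$K_{X/\C}=\mathcal O(-2,0)$ by adjunction. For $t\neq0$ the fiber $X_t$ is the
smooth quadric $xy=z(z+tw)$. The fiber $X_0$ is the Hirzebruch surface
$\mathbb F_2$, which resolves the cone $xy=z^2$. Let $E\subset X_0$ be the
exceptional curve and $F\subset X_0$ the curve $b=0$.

Let $G$ be the divisor of the section $x/b=-z/a$ of $\mathcal O(1,-1)$. For
$t\neq0$, $G_t$ is the line $x=z=0$. On $X_0$ we can write
$(x,y,z)=(pb^2,pa^2,-pab)$ with $E=\{p=0\}$. This shows that $G_0=E+F$, and
that the plane $x=0$ cuts out $E+2F$.

Let $H\sim-2K_{X/\C}$ be the pull-back of a general quartic surface, and put
$D=\frac12(G+H)$. For all small $t$, including $t=0$, the divisor $G_t+H_t$ is
reduced with simple normal crossings. Hence $(X_t,D_t)$ is KLT. We have
$4(K_{X/\C}+D)\sim2G$. For $t\neq0$,
\[
h^0(X_t,2G_t)=h^0(\PP^1\times\PP^1,\mathcal O(2,0))=3 .
\]
On the other hand, the four coordinates of $\PP^3$ give
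\[
h^0(X_0,2G_0)\geq h^0(X_0,E+2F)\geq4 .
\]
\end{example}

This contradicts \cite[Theorem 1.15]{T} and its generalization
\cite[Theorem 1.19]{T}. It also contradicts \cite[Theorem 4.3]{T}, which would
provide a psh weight $\varphi$ on $K_{X/\C}+D$ whose restriction to $X_0$ has
minimal singularities. If $\eta$ is the weight defined by $D$, Corollary
\ref{ot} with the weight $3\varphi+\eta$ would then extend every section of
$4(K_{X_0}+D_0)$ to the nearby fibers.

\end{document}
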